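\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\mc{\mathcal}
\def\mff{\mathsf}
\def\real{\mathbb R}
\def\cplane{\mathbb C}
\def\ddb{\sqrt{-1}\partial\bar\partial}
\def\vol{\mathrm{Vol}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{$\blacksquare$\medskip}

\begin{document}
\title{Complex affine techniques and curvature estimates on collapsed K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a local gradient estimate for the Ricci potential of a K\"ahler metric that requires neither a Ricci bound nor a volume bound. It yields weighted estimates for the full curvature tensor in two settings: on arbitrary K\"ahler surfaces where the $L^2$-norm of the curvature is small, and near the divisors of toric manifolds of every dimension.
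\end{abstract}

\tableofcontents
\bigskip

The existence theory of extremal metrics rests on estimates that pass from the scalar curvature to the whole metric. Such estimates were found for toric surfaces by Donaldson \cite{D2} and Chen--Li--Sheng \cite{CLS,CLS2}, and in general by Chen--Cheng \cite{CC}. The estimates of \cite{CC} compare the metric with a fixed background, and they deteriorate when the metric degenerates or collapses. Much less is known about estimates on a geodesic ball of the unknown metric.

The main result of \cite{CLS} is of this second kind. It has the form
\[
\Big(\frac{W}{\max_{B_a}W}\Big)^{1/2}\|Ric\|\le \frac{C}{a^2}\quad\mbox{on }B_{a/2},\tag{$*$}
\]
where $W=\det(f_{i\bar j})$. It is proved near a divisor of a toric surface, assuming that the scalar curvature stays away from zero and that the symplectic potential is uniformly convex along the edge. Its authors hoped that their method would bear on Ricci estimates in K\"ahler geometry at large.

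We show that $(*)$ holds for the full curvature tensor, and that it is tied neither to torus actions nor to dimension two. The main tool is Theorem \ref{thm_grad}, which bounds $W^{1/2}\|\nabla\log W\|^2$ on any K\"ahler manifold. The corresponding lemmas in \cite{CLS} assume a bound on the Ricci tensor, in order to compare Laplacians. We remove that assumption by building the quantity being estimated into the distance function (\S\ref{sect_2}). One consequence is that a complete scalar-flat K\"ahler metric whose Ricci potential is bounded above is Ricci-flat. Conformal changes of this type go back to Fischer-Colbrie \cite{FC} and Shen--Ye \cite{SY} in the theory of stable minimal hypersurfaces.

In \S\ref{sect_5} we consider K\"ahler surfaces without symmetry. Cheeger and Tian \cite{CT} proved an $\epsilon$-regularity theorem for Einstein 4-manifolds that allows collapsing, and conjectured an extension to K\"ahler metrics of constant scalar curvature. Ge and Jiang \cite{GJ} disproved that conjecture. Weber \cite{W1} obtained estimates under a lower Ricci bound. Theorem \ref{thm_surf} says that the conjecture becomes true once the weight in $(*)$ is inserted. Thus it can fail only through large oscillation of the Ricci potential. For polarized surfaces of constant scalar curvature, this gives an estimate whose constants depend only on numerical data (Corollary \ref{cor_pol}).

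In \S\ref{sect_6} and \S\ref{sect_7} we return to toric manifolds. Theorem \ref{thm_toric} proves $(*)$ in every dimension, for the curvature tensor and its derivatives, without either of the two assumptions of \cite{CLS}.

The results have limits. They give no new existence theorem, and the toric estimate does not reach the strata of codimension two. Some weight is necessary (Remark \ref{rem_weight}), but we do not claim that the exponent $\frac12$ is optimal.

\section{K\"ahler geometry and Ricci potentials}\label{sect_1}

\subsection{Basic definitions}

Let $\omega=\sqrt{-1}g_{i\bar j}dz_i\wedge d\bar z_j$ be a K\"ahler form in complex dimension $n$, and let $\mc S=g^{i\bar j}R_{i\bar j}$. Lengths are measured by $4g_{i\bar j}dz_id\bar z_j$. Then $\square=g^{i\bar j}\partial_i\partial_{\bar j}$ is the Riemannian Laplacian, and $\|\nabla\phi\|^2=g^{i\bar j}\phi_i\phi_{\bar j}$ for real $\phi$.

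We write $B_a(o)$ for geodesic balls and $D_a$ for Euclidean balls centered at $0$. {\em Every geodesic ball in a hypothesis is assumed to have compact closure, with all data smooth near the closure.} Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$.

\begin{defn}
A smooth real function $V$ is a {\em Ricci potential with remainder $\eta$} if
\begin{equation}\label{eqn_pot}
Ric(\omega)=\eta-\ddb V .
\end{equation}
\end{defn}

For example, $\log\det(g_{i\bar j})$ is a Ricci potential with $\eta=0$ on any chart. Put
\[
W=e^V,\qquad \Psi=\|\nabla V\|^2,\qquad \sigma=\square V=\mathrm{tr}_\omega\eta-\mc S,
\]
\[
\mc Q_m=\Psi+\sum_{j=0}^m\|\nabla^jRm\|^{\frac2{j+2}}.
\]
A constant can be added to $V$. When $V\le0$ on a set $B$, we define
\begin{equation}\label{eqn_E}
E(B)=\sup_B\Big[W^{\frac14}(\|\eta\|+|\sigma|)+\big(W^{\frac12}\|\nabla\sigma\|\big)^{\frac23}\Big].
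\end{equation}
The quantities $\Psi$, $\mc Q_m$ and $E$ all scale like curvature.

\subsection{Toric manifolds and coordinate charts}

Let $M$ be a toric K\"ahler manifold with Delzant polytope $\Delta\subset\real^n$. Given a facet $\ell$, choose lattice coordinates in which $\ell\subset\{\xi_1=0\}$ and $\xi_1>0$ on $\Delta$. As in \cite{CLS}, we use two charts:
\begin{itemize}
\item $\mff U_\Delta\cong(\cplane^*)^n$, with logarithmic coordinates $(w_1,\dots,w_n)$;
\item $\mff U_\ell\cong\cplane\times(\cplane^*)^{n-1}$, with coordinates $(z,w_2,\dots,w_n)$, where $z=e^{w_1/2}$.
\end{itemize}
On either chart $\omega=\ddb f$ for an invariant function $f$. We take $W=\det(f_{i\bar j})$ in the coordinates of that chart, so that $\eta=0$.

Let $t_j=\mathrm{Re}\,w_j$. The moment map is $\xi_j=\partial f/\partial t_j$, and $\nabla\xi_j=\partial/\partial t_j$. Differentiating $\log W$ gives
\begin{equation}\label{eqn_xi}
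\square\xi_j=\langle\nabla V,\nabla\xi_j\rangle+c_j,
\end{equation}
where $c_1=1$ on $\mff U_\ell$, and $c_j=0$ in all other cases. The Abreu equation reads $\mc S=K(\xi)$, for a function $K$ on $\bar\Delta$.

\subsection{Known results}\label{sect_known}

We use the following four facts.

\medskip\noindent
(A) {\em Harnack and gradient estimates} \cite{CY,SC}. Suppose that $\|Ric\|\le4s^{-2}$ on $B_{2s}$. If $\phi\ge0$ on $B_{2s}$, then
\[
\sup_{B_s}\phi\le C\big(\inf_{B_s}\phi+s^2\sup_{B_{2s}}|\square\phi|\big).
\]
If $\square\phi=0$, then $\sup_{B_s}\|\nabla\phi\|\le Cs^{-1}\sup_{B_{2s}}|\phi|$.

\medskip\noindent
(B) {\em Harmonic charts} \cite{JK}. Suppose that $\|Rm\|\le5$ on $B_1(p)$. Then the pullback of the metric by $\exp_p$ has harmonic coordinates on a ball of definite size. In these coordinates it is uniformly equivalent to the Euclidean metric and bounded in $C^{1,1/2}$. If $\nabla^jRm$ is bounded for $j\le m$, the metric is bounded in $C^{m+1,1/2}$. Interior elliptic estimates therefore apply without a bound on the injectivity radius.

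\medskip\noindent
(C) {\em The estimate of Cheeger--Tian and Li} (\cite{CT,Li}; see \cite[\S3.2]{GJ}). For each $\epsilon>0$ there are $\delta(\epsilon),b(\epsilon)>0$ with the following property. If a ball $B_R(p)$ in a Riemannian 4-manifold satisfies $\|Ric\|\le R^{-2}$ and $\int_{B_R(p)}\|Rm\|^2\le\delta$, then for some $s\in[bR,R]$,
\[
\frac{s^4}{\vol\,B_s(p)}\int_{B_s(p)}\|Rm\|^2\le\epsilon .
\]
The manifold is complete in the cited statement. This can be arranged by altering the metric outside the ball.

\medskip\noindent
(D) {\em Calabi's estimate, in local form} \cite{SW}. If a Ricci-flat K\"ahler metric on $D_R\subset\cplane^n$ is $C_0$-equivalent to the Euclidean metric, then $\|\nabla^jRm\|\le C(n,j,C_0)R^{-j-2}$ on $D_{R/2}$.

\section{Complex differential inequalities}\label{sect_2}

In this section $V\le0$. Following \cite{CLS}, set
\[
P=e^{h(V)}\Psi,\qquad h(V)=\tfrac12V+\tfrac14e^{V/4}.
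\]
Note that $W^{1/2}\le e^h\le e^{1/4}W^{1/2}$.

\subsection{The differential inequality of $P$}

The next lemma is Inequality-I of \cite{CLS}, with the remainder $\eta$ included.

\begin{lemma}\label{lem_P}
On a set $B$, with $E=E(B)$,
\begin{equation}\label{eqn_P}
\square P\ge\tfrac12W^{\frac12}\|V_{i\bar j}\|^2+W^{-\frac14}\Big(\tfrac1{200}P^2-EP-3E^{\frac32}P^{\frac12}\Big).
\end{equation}
\end{lemma}
\pf In a unitary frame, $\Psi_k=V_{,ik}V_{\bar i}+V_iV_{k\bar i}$ and
\[
\square\Psi=\|V_{,ij}\|^2+\|V_{i\bar j}\|^2+R_{i\bar j}V_{\bar i}V_j+2\langle\nabla\sigma,\nabla V\rangle .
\]
Substituting \eqref{eqn_pot} and completing a square, we get
\begin{align*}
e^{-h}\square P={}&\|V_{,ij}+h'V_iV_j\|^2+\|V_{i\bar j}\|^2+(2h'-1)V_{i\bar j}V_{\bar i}V_j+h''\Psi^2\\
&+\eta_{i\bar j}V_{\bar i}V_j+h'\sigma\Psi+2\langle\nabla\sigma,\nabla V\rangle .
\end{align*}
Here $2h'-1=W^{1/4}/8$ and $h''=W^{1/4}/64$. The third term is at least $-\frac12\|V_{i\bar j}\|^2-W^{1/2}\Psi^2/128$. Since $W\le1$,
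\[
e^{-h}\square P\ge\tfrac12\|V_{i\bar j}\|^2+\tfrac1{128}W^{\frac14}\Psi^2-(\|\eta\|+|\sigma|)\Psi-2\|\nabla\sigma\|\sqrt\Psi .
\]
Multiplying by $e^h$ gives \eqref{eqn_P}. \qed

\subsection{The differential inequality of a modified distance}

The first term on the right of \eqref{eqn_P} is essentially quadratic in the Ricci tensor. We use it in place of a Ricci bound.

\begin{lemma}\label{lem_rho}
Suppose that $P\le\Lambda/2$ on $B_r(q)$ and that $E(B_r(q))\le\Lambda$, where $\Lambda>0$. Let $\chi=1-P/\Lambda$, and let $\rho$ be the distance from $q$ in the conformal metric $\chi g$. Then
\begin{equation}\label{eqn_rho}
\square\rho\le4n\Big(\frac1\rho+2\sqrt\Lambda\,W^{-\frac14}\Big)
\end{equation}
on $\{0<\rho<r/2\}$, in the barrier sense.
\end{lemma}
\pf We have $\frac12\le\chi\le1$. Hence each point with $\rho<r/2$ is joined to $q$ by a minimizing geodesic of $\chi g$ inside $B_r(q)$. Where $\rho$ is smooth, $\|\nabla\rho\|^2=\chi$.

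Put $y=\square\rho$, and let a prime denote the derivative along $\nabla\rho$. Bochner's formula for the metric $g$ gives
\[
y'+\frac{y^2}{2n}\le\|Ric\|+\tfrac12\square\chi=\|Ric\|-\frac{\square P}{2\Lambda}.
\]
By \eqref{eqn_pot} and \eqref{eqn_P}, the right side is at most
\[
\|V_{i\bar j}\|-\frac{W^{1/2}}{4\Lambda}\|V_{i\bar j}\|^2+3\Lambda W^{-\frac14}\le4\Lambda W^{-\frac12}.
\]
So $y'+y^2/2n\le k^2$, where $k=2\sqrt\Lambda\,W^{-1/4}$.

Since $\Psi\le\Lambda W^{-1/2}$, we have $\|\nabla k\|=k\sqrt\Psi/4\le k^2$. Therefore $Y=4n(\rho^{-1}+k)$ satisfies
\[
Y'+\frac{Y^2}{2n}\ge4n(\rho^{-2}+k^2)>k^2 .
\]
Near $q$ we have $y\le(2n-1+o(1))/\rho<Y$. Thus $y<Y$ along each geodesic up to its cut point. At a cut point, the same argument applies to the distance from a point of the geodesic close to $q$, and this supplies Calabi's upper barrier. \qed

\section{Interior estimate of $\Psi$}\label{sect_3}

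\begin{theorem}\label{thm_grad}
Let $V\le0$ be a Ricci potential on a ball $B_a(o)$ in a K\"ahler manifold. Then
\begin{equation}\label{eqn_grad}
W^{\frac12}\Psi\le\mff C_1\big(a^{-2}+E(B_a(o))\big)\quad\mbox{on }B_{a/2}(o),
\end{equation}
where $\mff C_1$ depends only on $n$.
\end{theorem}
\pf Write $E=E(B_a(o))$. We may assume $P\not\equiv0$. Let $(a-d(o,\cdot))^2P$ attain its maximum at $q$, and put
\[
r=\tfrac12(a-d(o,q)),\qquad\Lambda=8P(q).
\]
Then $P\le\Lambda/2$ on $B_r(q)$. It suffices to prove
\begin{equation}\label{eqn_Lam}
\Lambda\le C(r^{-2}+E),
\end{equation}
since the maximum is then at most $C(1+a^2E)$. We may assume $E\le\Lambda$, so Lemma \ref{lem_rho} applies.

The function $P-4\Lambda\rho^2/r^2$ equals $\Lambda/8$ at $q$ and is negative where $\rho=r/2$. It therefore has a maximum in $\{\rho<r/2\}$. At that point $\Lambda/8\le P\le\Lambda/2$, and \eqref{eqn_rho} gives
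\[
\square P\le\frac{4\Lambda}{r^2}\,\square(\rho^2)\le C\Lambda\Big(r^{-2}+r^{-1}\sqrt\Lambda\,W^{-\frac14}\Big).
\]
This also holds if the point is $q$, where $\square(\rho^2)=4n\chi$. Multiply by $W^{1/4}\le1$ and use \eqref{eqn_P}. The result is
\[
\Lambda^2\le C\big(E\Lambda+E^{\frac32}\Lambda^{\frac12}+r^{-2}\Lambda+r^{-1}\Lambda^{\frac32}\big),
\]
which implies \eqref{eqn_Lam}. \qed

Taking $E=0$ and $a\to\infty$, we obtain a Bernstein property.

\begin{corollary}\label{cor_liou}
Let $\omega$ be a complete scalar-flat K\"ahler metric with $Ric(\omega)=-\ddb V$. If $V$ is bounded above, then $V$ is constant and $\omega$ is Ricci-flat.
\end{corollary}

The modified distance also gives volume comparison, with no lower bound on the volume.

\begin{corollary}
Suppose that $-\mff N\le V\le0$ on $B_a(o)$ and that $a^2E(B_a(o))\le\mff N$. Then
\[
\vol\,B_{2s}(q)\le C(n,\mff N)\,\vol\,B_s(q)\qquad\mbox{for }q\in B_{a/4}(o),\ s\le a/16 .
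\]
\end{corollary}
\pf Here constants may depend on $\mff N$. By Theorem \ref{thm_grad}, Lemma \ref{lem_rho} applies with $r=a/4$ and $\Lambda=Ca^{-2}$. Hence $\square\rho\le C/\rho$ for $\rho<a/8$.

In polar coordinates for $\chi g$, write the volume form of $g$ as $\mc J\,d\rho\,d\theta$. Since $\nabla\rho=\chi\partial_\rho$, we have $\partial_\rho(\chi\mc J)=\mc J\square\rho$. So $\rho^{-2C}\chi\mc J$, extended by zero past the cut locus, is nonincreasing. Now integrate, using $\frac12\le\chi\le1$ and $d(q,\cdot)/\sqrt2\le\rho\le d(q,\cdot)$. \qed

\section{Blow-up analysis}\label{sect_4}

Both curvature estimates are proved by contradiction. We describe the common part here. The selection of points follows \cite[\S7]{CLS}.

Consider a sequence of balls $B_{a_k}(o_k)$ with Ricci potentials normalized by $\max W=1$. Suppose that
\begin{equation}\label{eqn_fail}
a_k^2\sup_{B_{a_k/2}(o_k)}W^{\frac12}\mc Q_m\to\infty .
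\end{equation}
Let $(a_k-d(o_k,\cdot))^2W^{1/2}\mc Q_m$ attain its maximum at $q_k$. Put
\[
r_k=\tfrac12(a_k-d(o_k,q_k)),\qquad\Lambda_k=(W^{\frac12}\mc Q_m)(q_k),\qquad\lambda_k=\mc Q_m(q_k)\ge\Lambda_k.
\]
Then
\begin{equation}\label{eqn_pick}
\Lambda_kr_k^2\to\infty,\qquad W^{\frac12}\mc Q_m\le4\Lambda_k\ \mbox{ on }B_{r_k}(q_k).
\end{equation}
We replace $\omega_k$ by $\lambda_k\omega_k$ and $W$ by $W/W(q_k)$. The new quantities are marked with a tilde.

\begin{lemma}\label{lem_blow}
Suppose that $E(B_{r_k/2}(q_k))/\Lambda_k\to0$. Then $\tilde{\mc Q}_m(q_k)=1$. For each fixed $R$, we have $\tilde\Psi\to0$ uniformly on $\tilde B_R(q_k)$, and $\tilde{\mc Q}_m\le5$ there for large $k$.
\end{lemma}
\pf By Theorem \ref{thm_grad} and \eqref{eqn_pick},
\[
16\|\nabla\tilde W^{\frac14}\|_{\tilde g}^2=\tilde W^{\frac12}\tilde\Psi=\Lambda_k^{-1}W^{\frac12}\Psi\to0
\]
uniformly on $B_{r_k/4}(q_k)$. The rescaled radius of this ball tends to infinity. So $\tilde W\to1$ on $\tilde B_R(q_k)$. It remains to note that $\tilde W^{1/2}\tilde{\mc Q}_m\le4$. \qed

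\begin{lemma}\label{lem_reg}
Suppose in addition that $\tilde\eta$ and $\tilde{\mc S}$ tend to zero in $C^{m,1/2}$ in the harmonic charts (B), uniformly over each ball $\tilde B_R(q_k)$. Then $\widetilde{Ric}\to0$ uniformly on each such ball, and $\tilde g$ is bounded in $C^{m+2,1/2}$ in smaller charts. For large $k$, this bound depends only on $n$ and $m$.
\end{lemma}
\pf We have $\square\tilde V=\tilde\sigma$ and $\nabla\tilde V\to0$. By the Schauder estimates, $\tilde V\to0$ in $C^{m+2,1/2}$. The complex structure is parallel, so it is bounded in $C^{m+1,1/2}$. Hence \eqref{eqn_pot} shows that $\widetilde{Ric}\to0$ in $C^{m,1/2}$. Now apply the Schauder estimates to the equation for the Ricci tensor in harmonic coordinates. \qed

\section{Estimates of the curvature on K\"ahler surfaces}\label{sect_5}

\begin{theorem}\label{thm_surf}
There is an absolute constant $\epsilon_0>0$ with the following property. Let $B_a(o)$ be a ball in a K\"ahler surface, and let $V$ be a Ricci potential on it with remainder $\eta$. Suppose that
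\begin{equation}\label{eqn_hyp}
a^2(|\mc S|+\|\eta\|)+a^3(\|\nabla\mc S\|+\|\nabla\eta\|)\le\mff N,\qquad\int_{B_a(o)}\|Rm\|^2\le\epsilon_0 .
\end{equation}
Then, with $\mff C_2$ depending only on $\mff N$,
\begin{equation}\label{eqn_surf}
\Big(\frac W{\max_{B_a(o)}W}\Big)^{\frac12}\|Rm\|\le\frac{\mff C_2}{a^2}\quad\mbox{on }B_{a/2}(o).
\end{equation}
\end{theorem}

We reduce the theorem to (C), as Ge and Jiang do for solitons in \cite{GJ}.

\medskip
\pf The constant $\epsilon_0$ is chosen below. If the estimate fails, we obtain a sequence satisfying \eqref{eqn_fail} with $m=0$. By \eqref{eqn_hyp} and \eqref{eqn_pick}, we have $E\le C(\mff N)a_k^{-2}=o(\Lambda_k)$. Also $\lambda_ka_k^2\to\infty$, so $\tilde\eta$ and $\tilde{\mc S}$ tend to zero in $C^1$. Thus Lemmas \ref{lem_blow} and \ref{lem_reg} apply. We omit the tildes.

We have $\|Rm\|(q_k)\to1$, and $Rm$ satisfies a H\"older estimate near $q_k$ with an absolute constant. Hence there is an absolute $\tau>0$ such that $\|Rm\|\ge\frac12$ on $B_\tau(q_k)$ for large $k$.

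Fix $R\ge\tau$. For large $k$, we have $\|Ric\|\le R^{-2}$ on $B_R(q_k)$. The Bishop--Gromov inequality then gives, for every $s\in[\tau,R]$,
\[
\frac{s^4}{\vol\,B_s(q_k)}\int_{B_s(q_k)}\|Rm\|^2\ge\frac{c_0\tau^4}{\vol\,B_\tau(q_k)}\int_{B_\tau(q_k)}\|Rm\|^2\ge\frac{c_0\tau^4}4,
\]
where $c_0$ is absolute. Take $\epsilon=c_0\tau^4/8$, $\epsilon_0=\delta(\epsilon)$ and $R\ge\tau/b(\epsilon)$. Since $\int\|Rm\|^2$ is scale invariant, this contradicts (C). \qed

On a polarized surface, Ricci potentials come from holomorphic sections, and the total energy is topological.

\begin{corollary}\label{cor_pol}
Let $(M,L)$ be a smooth polarized surface, and let $\omega\in2\pi c_1(L)$ have constant scalar curvature. There is a finite set $\Sigma\subset M$ such that every nonzero $\mff s\in H^0(M,jL-K_M)$, with zero set $Z$, satisfies
\[
|\mff s|\,\|Rm\|\le\mff C_3\,\big(1+d(\cdot,\Sigma\cup Z)^{-2}\big)\max_M|\mff s| .
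\]
Here $\#\Sigma$ is bounded in terms of $L^2$, $K_M\cdot L$, $K_M^2$ and $c_2(M)$, and $\mff C_3$ depends only on these numbers and $j$.
\end{corollary}

The norm of $\mff s$ is induced by $\omega^2$ and by a metric on $L$ with curvature $\omega$.

\medskip
\pf On $M\setminus Z$, the function $\log|\mff s|^2$ is a Ricci potential with $\eta=-j\omega$. By the Chern--Weil formulas, the four numbers determine $\mc S$ and $\int_M\|Rm\|^2$.

Let $r(p)$ be the largest $r\le1$ with $\int_{B_r(p)}\|Rm\|^2\le\epsilon_0$. This is a positive continuous function. Choose $p_i$ successively to minimize $r$ on
\[
\{p:\ r(p)\le\tfrac12,\ d(p,p_l)\ge4r(p)\mbox{ for all }l<i\},
\]
until this set is empty. The numbers $r(p_i)$ are nondecreasing, so the balls $B_{2r(p_i)}(p_i)$ are disjoint. Each has energy greater than $\epsilon_0$, which bounds the cardinality of $\Sigma=\{p_i\}$.

Every $p$ satisfies $r(p)\ge\min\{\frac12,\frac14d(p,\Sigma)\}$. Apply Theorem \ref{thm_surf} at $p$, with $a=\min\{\frac12,\frac14d(p,\Sigma\cup Z)\}$. \qed

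\begin{remark}\label{rem_weight}
The weight in \eqref{eqn_surf} cannot be dropped, even if $\eta=0$ and $\mc S=0$. Weber's half-plane instanton \cite{W2} is a complete, scalar-flat, non-flat metric on $\cplane^2$. It is invariant under rotations of one factor and a line of translations of the other. Rescale it so that the curvature at a point $o$ is as large as we please. After dividing by a sufficiently short translation, the energy of $B_1(o)$ is less than $\epsilon_0$.
\end{remark}

\section{Uniform control of toric metrics with small Ricci curvature}\label{sect_6}

In higher dimensions we need a substitute for (C). We work on the universal cover of $\mff U_\ell$ or $\mff U_\Delta$, which is $\cplane^n$.

In the first case $f=f(r,t)$, where $r=|z|$ and $t=(t_2,\dots,t_n)$. In the second case the variable $z$ is absent and $t=(t_1,\dots,t_n)$. In both cases $f$ is smooth, strictly plurisubharmonic and defined on all of $\cplane^n$.

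After subtracting an affine function of $t$, we assume that $f(0)=0$ and $df(0)=0$. Let $f_0$ be the restriction of $f$ to $\{z=0\}$, or $f$ itself when $z$ is absent. Let $u_0$ be the Legendre transform of $f_0$. Since $f$ is increasing in $r$ and convex in $t$,
\[
f(r,t)\ge f_0(t)\ge0 .
\]
All balls in this section are centered at $0$.

\begin{prop}\label{prop_equiv}
For each $s\ge1$ there are $R,\delta>0$, depending on $n$ and $s$, with the following property. Suppose that $\|Rm\|\le5$ and $\|Ric\|\le\delta$ on $B_R$. If $z$ is present, suppose also that $\|\nabla V\|\le\delta$ there. Then there is a K\"ahler form $\omega_0$ with constant coefficients such that
\[
\mff C_4^{-1}\omega_0\le\omega\le\mff C_4\,\omega_0\quad\mbox{on }B_{s/4},
\]
where $\mff C_4$ depends only on $n$.
\end{prop}

The point is that $\mff C_4$ is independent of $s$. We first prove two lemmas.

\subsection{Normalization of sections}

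\begin{lemma}\label{lem_sec}
There is $\epsilon=\epsilon(n)\in(0,1)$ with the following property. Suppose that $\|Ric\|\le s^{-2}$ on $B_{4s}$. Then $\Omega=\{u_0\le\epsilon s^2\}$ is a compact subset of the range of $\nabla f_0$. After a real linear change of $w$, this set and $T=\nabla u_0(\Omega)$ satisfy:
\begin{enumerate}
\item[(i)] $D_s\subset\Omega\subset D_{Cs}$ and $D_{cs}\subset T$;
\item[(ii)] $(0,t)\in B_{s/4}$ for all $t\in T$;
\item[(iii)] $f\le Cs^2$ and $|t|\le Cs$ on $B_s$, and $\|\nabla t\|\le C$ on $B_{s/2}$.
\end{enumerate}
\end{lemma}
\pf By scaling we may take $s=1$. Since $\square f=n$ and $f\ge f(0)=0$, fact (A) gives $f\le C_0$ on $B_2$.

Fix a direction $e$, and put $\phi(\tau)=f_0(\tau e)$. The arc length along this ray is $\int\sqrt{\phi''}\,d\tau$. Let $\tau_1$ and $\tau_2$ be the parameters at which it equals $\frac1{10}$ and $\frac15$. The function $\tau\phi'-\phi$ vanishes at $0$ and has derivative $\tau\phi''>0$. Suppose that it is at most $\epsilon$ at $\tau_2$. By the Cauchy--Schwarz inequality,
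\[
\tfrac1{100}\le\tau_1\phi'(\tau_1)\le\phi(\tau_1)+\epsilon,\qquad
\tfrac1{100}\le\epsilon\log(\tau_2/\tau_1).
\]
Convexity then gives
\[
C_0\ge\phi(\tau_2)\ge\frac{\tau_2}{\tau_1}\phi(\tau_1)\ge e^{1/(100\epsilon)}\big(\tfrac1{100}-\epsilon\big).
\]
Fix $\epsilon$ so small that this is false. Then $T=\{t\cdot\nabla f_0-f_0\le\epsilon\}$ is compact and satisfies (ii). Its gradient image is both open and closed in the convex set $\Omega$, so it equals $\Omega$.

For $y\in\Omega$, the harmonic function $y\cdot t$ vanishes at $0$, and $y\cdot t\le f_0+\epsilon\le C_0+1$ on $B_2$. By (A),
\begin{equation}\label{eqn_yt}
|y\cdot t|\le C\quad\mbox{on }B_1,\qquad y\in\Omega .
\end{equation}
For $y\in\partial\Omega$, the outer normal $t=\nabla u_0(y)$ lies in $T$ and satisfies $y\cdot t\ge\epsilon$. By \eqref{eqn_yt}, the support function of $\Omega$ at $-t$ is therefore at most $C/\epsilon$ times its value at $t$. Thus $-\Omega\subset C\Omega$.

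John's lemma now provides a linear change after which $D_1\subset\Omega\subset D_C$. As $u_0(0)=0$ and $u_0=\epsilon$ on $\partial\Omega$, we get $D_c\subset T$. Finally, \eqref{eqn_yt} bounds $|t|$ on $B_1$, and (A) bounds $\nabla t$ on $B_{1/2}$. \qed

\begin{lemma}\label{lem_rad}
Suppose that $z$ is present, and that $\|Rm\|\le5$ and $\|\nabla V\|\le1$ on $B_R$. Let $l$ be the arc length along a ray $r\mapsto(r,t)$ issuing from $r=0$. Then $f\ge c(l-1)$ as long as the ray stays in $B_{R-1}$.
\end{lemma}
\pf Put $\mu=\|\nabla\xi_1\|$. Along the ray, $d\xi_1/dl=\mu$ and $df/dl=\xi_1/\mu$.

The complex curve swept out by rotating the ray has metric $dl^2+4\mu^2d\theta^2$. By the Gauss equation, its curvature is at most $C$. Sturm comparison gives $\mu\ge l/4$ for $l\le c$. Hence $\xi_1\ge c$ for $l\ge1$.

The function $\xi_1$ is nonnegative and satisfies \eqref{eqn_xi}. The Harnack and gradient estimates in the charts (B) give $\mu\le C(1+\xi_1)$. So $df/dl\ge c$ for $l\ge1$. \qed

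\subsection{Proof of Proposition \ref{prop_equiv}}

Divide $f$ by $s^2$, and use the coordinates of Lemma \ref{lem_sec} at scale $1$. Balls now refer to the rescaled metric, and $\omega_0$ is the Euclidean form.

\medskip\noindent{\bf Case 1: $z$ is absent.} By Lemma \ref{lem_sec}(iii), $\omega\ge c\omega_0$ on $B_{1/2}$. So $V\ge-C$ there. Since
\[
\int_{D_c}\det D^2f_0\,dt\le|\Omega|\le C,
\]
we have $V\le C$ at some point of $B_{1/4}$. Also $|\square V|\le1$ if $\delta$ is small. By (A), $V\le C$ on $B_{1/4}$. Together with the lower bound on $\omega$, this gives $\omega\le C\omega_0$.

\medskip\noindent{\bf Case 2: $z$ is present.} Rescale $z$ so that $W(0)=1$. We will choose $R$ first and then $\delta$, so we may assume that $\frac12\le W\le2$ on the ball in the hypothesis. The main task is to bound $|z|$.

\medskip\noindent{\em Claim. $|z|\le C$ on $B_1$.}

\medskip\noindent{\em Proof of claim.} Take a point of $B_1$, with coordinates $(r_*,t_*)$. Consider the partial Legendre transform
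\[
\varphi(r,y)=\max_t\,\big(y\cdot t-f(r,t)\big),\qquad y\in\Omega .
\]
The maximum is attained, because $f\ge f_0$ and $y$ lies in the open range of $\nabla f_0$. Hence $\varphi$ is smooth. It is convex in $y$ and decreasing in $r$, with $\varphi(0,\cdot)=u_0$. Writing $W$ by means of a Schur complement, we find
\begin{equation}\label{eqn_leg}
-\partial_r(r\,\partial_r\varphi)=4^n\,r\,W\det D^2_y\varphi,
\end{equation}
where $W$ is evaluated at $(r,\nabla_y\varphi)$. For $r\le r_*$ and $y\in\Omega$,
\begin{equation}\label{eqn_phi}
-C\le y\cdot t_*-f(r_*,t_*)\le\varphi(r,y)\le\epsilon .
\end{equation}

Let $\Omega'=\{u_0\le3\epsilon/4\}$. The function $u_0$ is $C$-Lipschitz on $\Omega$, since $|t|\le C$ on $T$. So $\Omega'$ contains $D_c$ and has distance at least $c$ from $\partial\Omega$. By \eqref{eqn_phi} and convexity,
\begin{equation}\label{eqn_pts}
|\nabla_y\varphi|\le C,\qquad f(r,\nabla_y\varphi)=y\cdot\nabla_y\varphi-\varphi\le C\qquad\mbox{on }[0,r_*]\times\Omega'.
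\end{equation}

We check that these points lie in the ball where $W$ is controlled. Apply Lemma \ref{lem_sec} at a large scale $L$. In the coordinates for that scale, (iii) shows that $|t|\le C$ on $B_1$, and in particular on the set $T$ of scale $1$. By (i) and (ii), the dilate $cL\,T$ lies in $B_L$. Returning to the coordinates of scale $1$, we see that $(0,t)\in B_L$ whenever $|t|\le cL$.

Thus a fixed $L=L(n)$ covers all the values $t=\nabla_y\varphi$ in \eqref{eqn_pts}. By Lemma \ref{lem_rad}, the points $(r,\nabla_y\varphi)$ are then within distance $Ls+1+Cs^2$ of $0$, in the original metric. Choose $R>4Ls+2+Cs^2$, and then $\delta$ small. It follows that $\frac12\le W\le2$ in \eqref{eqn_leg}.

For $r\le r_*$, put
\[
I(r)=\int_{\Omega'}\big(u_0-\varphi(r,\cdot)\big)\,dy,\qquad A(r)=|\nabla_y\varphi(r,\Omega')| .
\]
By \eqref{eqn_leg},
\begin{equation}\label{eqn_I}
c\,rA(r)\le(rI')'\le C\,rA(r).
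\end{equation}
Since $A\le C$ by \eqref{eqn_pts}, we get $I(r)\le Cr^2$. The function $u_0-\varphi$ is nonnegative and $C$-Lipschitz on $\Omega'$. Hence there is $r_0=r_0(n)>0$ such that it is at most $\epsilon/4$ for $r\le\min\{r_0,r_*\}$.

For such $r$ we have $\varphi\ge\epsilon/2$ on $\partial\Omega'$, while $\varphi(r,0)\le0$. Therefore $A(r)\ge c$. If $r_*>r_0$, then \eqref{eqn_I} gives $rI'\ge c$ on $[r_0,r_*]$, and so
\[
c\log(r_*/r_0)\le I(r_*)\le C,
\]
where the last inequality is \eqref{eqn_phi}. This proves the claim.

\medskip
Since $z$ is harmonic, (A) now bounds $\nabla z$ on $B_{1/2}$. With Lemma \ref{lem_sec}(iii), this gives $\omega\ge c\omega_0$ there. As $W\le2$, we also get $\omega\le C\omega_0$. \qed

\section{Estimates of the curvature near divisors}\label{sect_7}

\begin{theorem}\label{thm_toric}
Let $\omega$ be an invariant K\"ahler metric on a toric manifold of any dimension $n$, with $\mc S=K(\xi)$. Let $\mff U$ be $\mff U_\ell$ or $\mff U_\Delta$, and let $W=\det(f_{i\bar j})$ in that chart. Suppose that $B_a(o)$ has compact closure in $\mff U$, where $a\le1$. Then for every $m\ge0$,
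\begin{equation}\label{eqn_toric}
\Big(\frac W{\max_{B_a(o)}W}\Big)^{\frac12}\Big(\Psi+\sum_{j=0}^m\|\nabla^jRm\|^{\frac2{j+2}}\Big)\le\frac{\mff C_5}{a^2}\quad\mbox{on }B_{a/2}(o).
\end{equation}
The constant $\mff C_5$ depends only on $n$, $m$, $\mathrm{diam}\,\Delta$ and the Euclidean norm $\|K\|_{C^{m+1}(\bar\Delta)}$.
\end{theorem}
\pf Otherwise we obtain a sequence satisfying \eqref{eqn_fail}. We use the notation of \S\ref{sect_4}. Since $r_k\le1$, we have $\Lambda_k\to\infty$.

\medskip\noindent{\em Step 1: the hypothesis of Lemma \ref{lem_blow}.} By \eqref{eqn_pick}, $\|\nabla W^{1/4}\|\le\sqrt{\Lambda_k}/2$ on $B_{r_k}(q_k)$. For $p\in B_{r_k/2}(q_k)$, put
\[
b=\frac{W(p)^{1/4}}{4\sqrt{\Lambda_k}} .
\]
For large $k$ we have $b<r_k/2$. On $B_b(p)$ we then have $W^{1/4}\ge W(p)^{1/4}/2$, and hence $\Psi+\|Rm\|\le b^{-2}$.

Apply the interior gradient estimate to \eqref{eqn_xi}, in a harmonic chart at scale $b$. The oscillation of $\xi$ is at most $\mathrm{diam}\,\Delta$, so $\|\nabla\xi\|(p)\le C/b$. In Steps 1 and 2, constants may depend on the same data as $\mff C_5$. It follows that $W^{1/4}\|\nabla\mc S\|\le C\sqrt{\Lambda_k}$, and therefore
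\[
E(B_{r_k/2}(q_k))\le C\big(1+\Lambda_k^{1/3}\big)=o(\Lambda_k).
\]

\medskip\noindent{\em Step 2: the hypothesis of Lemma \ref{lem_reg}.} Keep the original moment map $\xi$, which has bounded oscillation. In the rescaled metric,
\[
\square\xi_j=\langle\nabla\tilde V,\nabla\xi_j\rangle+\lambda_k^{-1}c_j,\qquad\square\tilde V=-\lambda_k^{-1}K(\xi).
\]
The metric is bounded in $C^{m+1,1/2}$ in harmonic charts. Bootstrapping in this system bounds $\xi$, up to an additive constant, in $C^{m+1,1/2}$. Hence $\tilde{\mc S}=\lambda_k^{-1}K(\xi)\to0$ in $C^{m+1}$. By Lemma \ref{lem_reg}, the Ricci curvature tends to zero on every fixed ball about $q_k$.

\medskip\noindent{\em Step 3: the contradiction.} After passing to a subsequence, there are two cases.
\begin{itemize}
\item The rescaled distance from $q_k$ to $\{z=0\}$ is bounded by a constant $d_0$. Take a nearest point of $\{z=0\}$ as the origin, and work on the cover of $\mff U_\ell$.
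\item That distance tends to infinity, or $\mff U=\mff U_\Delta$. Take $q_k$ as the origin, put $d_0=0$, and work on the cover of $\mff U_\Delta$.
\end{itemize}

Fix $s$ much larger than $1+d_0$. In both cases Proposition \ref{prop_equiv} applies for large $k$. After a complex linear change of coordinates, the metrics are $\mff C_4$-equivalent to the Euclidean metric on $D_{cs}$, and a lift of $q_k$ lies in $D_{cs/4}$.

Holomorphic coordinates are harmonic. So Lemma \ref{lem_reg} gives local $C^{m+2,1/2}$ bounds for the metrics in these coordinates. A subsequence converges in $C^{m+2}_{loc}$ to a Ricci-flat K\"ahler metric on $D_{cs}$. By (D), and since $\tilde\Psi(q_k)\to0$,
\[
1=\lim_{k\to\infty}\tilde{\mc Q}_m(q_k)\le C(n,m)\,s^{-2}.
\]
This is false for large $s$. \qed

When $\mc S\equiv0$, Steps 1 and 2 are unnecessary. The proof then uses neither the boundedness of $\Delta$ nor the condition $a\le1$. Letting $a\to\infty$ gives the following.

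\begin{corollary}
Let $f$ be an invariant potential of a complete scalar-flat K\"ahler metric on $\cplane\times(\cplane^*)^{n-1}$ or $(\cplane^*)^n$. If $\det(f_{i\bar j})$ is bounded above, then the metric is flat.
\end{corollary}

The Taub--NUT metric shows that this fails on $\cplane^2$, so the strata of codimension two must be excluded.

On the open orbit, the maximum of $W$ is known a priori. If $u$ is the symplectic potential, then $W=4^{-n}/\det(u_{ij})$. Donaldson \cite{D1} proved that $\det(u_{ij})$ has a positive lower bound depending only on $\Delta$ and $\sup|K|$. Theorem \ref{thm_toric} therefore gives an estimate that involves no stability constant.

\begin{corollary}
Let $u$ solve the Abreu equation $\mc S(u)=K$ on a Delzant polytope $\Delta\subset\real^n$, with Guillemin's boundary conditions. Let $d$ be the Riemannian distance to the union of the toric divisors. Then
\[
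\|Rm\|\le C\,\big(\det(u_{ij})\big)^{\frac12}\,(1+d^{-2}),
\]
where $C$ depends only on $\Delta$ and $\|K\|_{C^1}$. For an extremal metric, $C$ depends only on $\Delta$.
\end{corollary}

Up to a constant, $\det(u_{ij})^{-1/2}$ is the volume of the torus orbit. So at a definite distance from the divisors, and in every dimension, the curvature is at most a constant divided by the volume of the orbit.

\begin{thebibliography}{99}
\bibitem{CT} J. Cheeger, G. Tian, Curvature and injectivity radius estimates for Einstein 4-manifolds, J. Amer. Math. Soc. 19 (2006), 487--525.
\bibitem{CLS} B. Chen, A.-M. Li, L. Sheng, Affine techniques on extremal metrics on toric surfaces, arXiv:1008.2606.
\bibitem{CLS2} B. Chen, A.-M. Li, L. Sheng, Extremal metrics on toric surfaces, Adv. Math. 340 (2018).
\bibitem{CC} X. Chen, J. Cheng, On the constant scalar curvature K\"ahler metrics I, II, J. Amer. Math. Soc. 34 (2021).
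\bibitem{CY} S.-Y. Cheng, S.-T. Yau, Differential equations on Riemannian manifolds and their geometric applications, Comm. Pure Appl. Math. 28 (1975).
\bibitem{D1} S. K. Donaldson, Interior estimates for solutions of Abreu's equation, Collect. Math. 56 (2005).
\bibitem{D2} S. K. Donaldson, Constant scalar curvature metrics on toric surfaces, Geom. Funct. Anal. 19 (2009).
\bibitem{FC} D. Fischer-Colbrie, On complete minimal surfaces with finite Morse index in three manifolds, Invent. Math. 82 (1985).
\bibitem{GJ} H. Ge, W. Jiang, $\epsilon$-regularity for shrinking Ricci solitons and Ricci flows, Geom. Funct. Anal. 27 (2017), arXiv:1707.05511.
\bibitem{JK} J. Jost, H. Karcher, Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen, Manuscripta Math. 40 (1982).
\bibitem{Li} Y. Li, Smoothing Riemannian metrics with bounded Ricci curvatures in dimension four, Adv. Math. 223 (2010).
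\bibitem{SC} L. Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, J. Differential Geom. 36 (1992).
\bibitem{SY} Y. Shen, R. Ye, On stable minimal surfaces in manifolds of positive bi-Ricci curvatures, Duke Math. J. 85 (1996).
\bibitem{SW} M. Sherman, B. Weinkove, Interior derivative estimates for the K\"ahler--Ricci flow, Pacific J. Math. 257 (2012).
\bibitem{W1} B. Weber, Curvature estimates for critical 4-manifolds with a lower Ricci curvature bound, arXiv:1309.3334.
\bibitem{W2} B. Weber, Generalized K\"ahler Taub-NUT metrics and two exceptional instantons, arXiv:1602.06178.
\end{thebibliography}
\end{document}
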